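\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Large gaps between zeros of the zeta-function]{A short proof of large gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bui and Milinovich that consecutive zeros of the Riemann zeta-function on the critical line are infinitely often more than $3.18$ average spacings apart. For a suitable amplifier, the main term of the twisted fourth moment is a $3\times3$ Gram determinant. This reduces the theorem to a calculation that can be done by hand, and raises the constant to $3.25$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns long intervals of the critical line on which the Riemann zeta-function $\zeta(s)$ does not vanish. We simplify the proof of the unconditional bound of Bui and Milinovich \cite{BM} for the length of such intervals, and slightly improve it.

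\subsection{Large gaps on the critical line}

Write $\gamma_1\le\gamma_2\le\cdots$ for the positive ordinates of the zeros of $\zeta(s)$, and $t_1\le t_2\le\cdots$ for those of the zeros with real part $1/2$, counted with multiplicity. Both sequences are infinite, the second by Hardy's theorem. Near height $T$ the $\gamma_n$ have average spacing $2\pi/\mathcal L$, where throughout
\[
\mathcal L:=\log T.
\]
Large gaps are therefore measured by
\[
\lambda:=\limsup_{n\to\infty}\frac{(\gamma_{n+1}-\gamma_n)\log\gamma_n}{2\pi}
\qquad\text{and}\qquad
\Lambda:=\limsup_{n\to\infty}\frac{(t_{n+1}-t_n)\log t_n}{2\pi}.
\]
The two quantities coincide under the Riemann Hypothesis (RH).

\begin{theorem}\label{gap}
Unconditionally,
\[
\Lambda\ge\frac53+\frac5\pi=3.258\ldots.
\]
In particular $\Lambda>3.18$, and RH implies that $\lambda>3.18$.
\end{theorem}

The proof has one deep input, the twisted fourth moment of Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR}, which is also the starting point of \cite{BM}. What we simplify is the passage from that formula to the theorem. No result of \cite{BM} is used.

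\subsection{Earlier results}

Montgomery \cite{Mo} conjectured that $\lambda=\infty$. The unconditional lower bounds for $\Lambda$ that concern us come from a method of Hall \cite{H}, who applied Wirtinger's inequality to a product of two shifted zeta-functions and obtained $\Lambda>2.63$. Bredberg \cite{Br} multiplied this product by a Dirichlet polynomial, or amplifier. Using the twisted fourth moment of Hughes and Young \cite{HY}, he reached $\Lambda>2.76$. Bui and Milinovich took a longer and more general amplifier, expressed the resulting mean values as nine-dimensional integrals, and evaluated these numerically to get $\Lambda>3.18$. More recently Bui, Hall and Subira Jorge \cite{BHS} deduced $\Lambda>2.64$ from an $L^4$ form of Wirtinger's inequality.

Under RH one can also compare weighted counts of zeros with continuous means, an approach that goes back to Mueller \cite{Mu}. In this way Durkan and Pearce-Crump \cite{DP} have shown that RH implies $\lambda>3.638$. This is stronger than the conditional part of Theorem \ref{gap}, but it gives no unconditional bound for $\Lambda$.

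The paper \cite{BM} also bounds the analogue of $\Lambda$ for multiple zeros from below by $4.05$. We do not treat that question. As noted there, the bound $2/(1-C)$ holds if a proportion $C$ of the zeros are simple and on the critical line, and $C=2/3$ is now known \cite{AF}.

\section{Wirtinger's inequality, mean values, and a numerical calculation}

In this section we state a mean value theorem and deduce Theorem \ref{gap} from it.

\subsection{Wirtinger's inequality}

\begin{lemma}\label{wirt}
Let $f:\mathbb R\to\mathbb C$ be continuously differentiable with compact support. If $f$ has a zero in every closed interval of length $\delta$, then
\[
\int_{\mathbb R}|f(t)|^2\dd t\le\Big(\frac\delta\pi\Big)^2\int_{\mathbb R}|f'(t)|^2\dd t.
\]
\end{lemma}

\begin{proof}
The set where $f\ne0$ is a disjoint union of open intervals of length at most $\delta$, and $f$ vanishes at their endpoints. On each of them apply the classical inequality \cite[Theorem 257]{HLP} to $\operatorname{Re}f$ and $\operatorname{Im}f$, and sum.
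\end{proof}

\subsection{The amplifier and its mean values}

Let $g$ be a fixed smooth real function with compact support in $(0,\frac14)$. Put
\[
P=g''+25g,\qquad M(s)=\sum_{h\ge1}P\Big(\frac{\log h}{\mathcal L}\Big)h^{-s},
\]
and, with $v=1.35$,
\[
H(s)=\zeta\Big(s+\frac{5i}{\mathcal L}\Big)\zeta\Big(s-\frac{5i}{\mathcal L}\Big)M(s),
\qquad F(t)=e^{iv\mathcal Lt}H(\tfrac12+it).
\]
The mean squares of $F$ and $F'$ are governed by the determinant
\[
\psi(x_1,x_2,x_3)=\det\begin{pmatrix}
\cos5x_1&\cos5x_2&\cos5x_3\\
\sin5x_1&\sin5x_2&\sin5x_3\\
g(x_1)&g(x_2)&g(x_3)
\end{pmatrix}.
\]

\begin{theorem}\label{mean}
There is an absolute constant $K>0$ with the following property. For every fixed smooth real function $\phi$ supported in $[1,2]$, and for $j=0,1$,
\[
\int_{\mathbb R}|F^{(j)}(t)|^2\phi\Big(\frac tT\Big)^2\dd t
=\big(K\|\phi\|_2^2\,c_j(g)+o(1)\big)\,T\mathcal L^{9+2j}
\]
as $T\to\infty$, where
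\[
c_j(g)=\int_{[0,1]^3}(x_1+x_2+x_3-v)^{2j}\,\psi(x)^2\dd x.
\]
\end{theorem}

\subsection{Reduction of Theorem \ref{gap} to an inequality for $g$}

Assume that Theorem \ref{gap} is false, so that $2\pi\Lambda<10+10\pi/3$. For large $T$, every closed subinterval of $[T/2,3T]$ of length $(10+10\pi/3)/\mathcal L$ then contains some $t_n$.

Consider a closed subinterval of $[T,2T]$ of length $\delta=10\pi/(3\mathcal L)$. Its translates by $5/\mathcal L$ and $-5/\mathcal L$ overlap, because $10\pi/3>10$. Their union has length $(10+10\pi/3)/\mathcal L$ and so contains some $t_n$. Hence $F$ has a zero in the original interval.

Fix $\phi\not\equiv0$. We may now apply Lemma \ref{wirt} to $f(t)=\phi(t/T)F(t)$, for which
\[
f'(t)=\phi(t/T)F'(t)+T^{-1}\phi'(t/T)F(t).
\]
The last term has $L^2$ norm $o(1)$, by Theorem \ref{mean} with $\phi'$ in place of $\phi$. Letting $T\to\infty$, we obtain
\begin{equation}\label{ineq}
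c_1(g)\ge0.09\,c_0(g).
\end{equation}

The map $g\mapsto\psi$ is linear and bounded from $L^2[0,1]$ to $L^2([0,1]^3)$. By density, \eqref{ineq} therefore holds for every real $g\in L^2[0,1]$ that vanishes outside $[0,\frac14]$. It remains to find one such $g$ for which it fails.

\subsection{The numerical calculation}

Let $q(y)=\cos5y-\sin5y$, so that $q(y)^2=1-\sin10y$, and take
\[
g(x)=q(x-\tfrac14)\quad\text{for }0\le x\le\tfrac14,\qquad g(x)=0\quad\text{otherwise}.
\]
Put $y_i=x_i-\frac14$. Each $y_i$ lies in one of the intervals $[-\frac14,0]$ and $(0,\frac34]$.

The row $(q(y_1),q(y_2),q(y_3))$ is a linear combination of the first two rows of the matrix defining $\psi$, so we are free to subtract it from the third. It follows that $\psi=0$ if all the $y_i$ lie in the same interval. If $y_1,y_2$ lie in one interval $J$ and $y_3$ lies in the other interval $J'$, then the third row may be taken to be $(0,0,\pm q(y_3))$, and
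\[
\psi^2=\tfrac12\big(1-\cos10(y_1-y_2)\big)(1-\sin10y_3).
\]

Let $J$ have length $\ell$ and midpoint $\mu$, and set $\eta=2\mu-0.6$. Then
\[
x_1+x_2+x_3-v=(y_1+y_2-2\mu)+(y_3+\eta).
\]
When this is squared, the cross term integrates to zero, as one sees by reflecting $y_1$ and $y_2$ in $\mu$. Any of the three variables can be the one in $J'$, so
\begin{equation}\label{sums}
c_0(g)=\frac32\sum_JAC,\qquad c_1(g)=\frac32\sum_J(BC+AD).
\end{equation}
Here the sums run over the two choices of $J$, and
\begin{align*}
A&=\iint_{J^2}\big(1-\cos10(y_1-y_2)\big)\dd y_1\dd y_2,\\
B&=\iint_{J^2}(y_1+y_2-2\mu)^2\big(1-\cos10(y_1-y_2)\big)\dd y_1\dd y_2,\\
C&=\int_{J'}(1-\sin10y)\dd y,\qquad D=\int_{J'}(y+\eta)^2(1-\sin10y)\dd y.
\end{align*}
Substituting $u=|y_1-y_2|$ in the first two, and integrating by parts, we find
\begin{align*}
A&=2\int_0^\ell(\ell-u)(1-\cos10u)\dd u=\ell^2-\frac{1-\cos10\ell}{50},\\
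B&=\frac23\int_0^\ell(\ell-u)^3(1-\cos10u)\dd u=\frac{\ell^4}6-\frac A{50},\\
C&=\Big[y+\frac{\cos10y}{10}\Big]_{J'},\\
D&=\Big[\frac{(y+\eta)^3}3+\Big(\frac{(y+\eta)^2}{10}-\frac1{500}\Big)\cos10y-\frac{y+\eta}{50}\sin10y\Big]_{J'},
\end{align*}
where the brackets denote the increment over $J'$. The only irrational numbers needed are, to seven places,
\begin{align*}
\sin2.5&=0.5984721,&\cos2.5&=-0.8011436,\\
\sin7.5&=0.9380000,&\cos7.5&=0.3466353.
\end{align*}
They give the following values, each with an error less than $10^{-6}$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|r|cccc}
J&J'&\eta&A&B&C&D\\ \hline
(0,\frac34]&[-\frac14,0]&0.15&0.549433&0.041746&0.430114&0.002104\\
{[-\frac14,0]}&(0,\frac34]&-0.85&0.026477&0.000121&0.684664&0.135654
\end{array}
\]
Hence $\sum_JAC=0.2544\ldots$ and $\sum_J(BC+AD)=0.02278\ldots$. Since
\[
0.0228<0.02286=0.09\times0.254,
\]
it follows from \eqref{sums} that $c_1(g)<0.09\,c_0(g)$. This contradicts \eqref{ineq}, so Theorem \ref{gap} is a consequence of Theorem \ref{mean}.

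\subsection{Remarks}

We indicate what is borrowed and where the savings come from.

\begin{enumerate}
\item[(I)] The reduction to mean values is Hall's \cite{H}, and the use of an amplifier in it is Bredberg's \cite{Br}. We follow \cite{BM} in using the linear phase $e^{iv\mathcal Lt}$ and in recovering derivatives from shifts by Cauchy's formula.

\item[(II)] The new step is to write the coefficients of the amplifier as $g''+25g$. On the transform side this operator supplies the Vandermonde factors that turn the six main terms of \cite{BBLR} into one determinant. No derivative of $g$ survives in the answer. We can therefore pass to a discontinuous $g$, for which the variables separate. Together these replace the nine-dimensional integrals of \cite{BM} and their numerical evaluation.

\item[(III)] Without an amplifier, determinantal forms of such main terms are familiar. See \cite{CFKRS,BG} for random matrices and \cite{K} for the zeta-function. The density $\psi^2$ is an analogue of the squared Vandermonde determinant in \cite{KRRR}.

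\item[(IV)] Because $g$ is smooth in Theorem \ref{mean}, the arithmetic sum is evaluated by Fourier inversion, and no contour has to be moved. This device is standard for smoothed sieve weights, as in \cite[Appendix D]{GT}.
\end{enumerate}

\section{A shifted mean value}

We derive both cases of Theorem \ref{mean} from the integral
\[
I(z,w)=\int_{\mathbb R}H\Big(\frac12+\frac z{\mathcal L}+it\Big)H\Big(\frac12+\frac w{\mathcal L}-it\Big)\phi\Big(\frac tT\Big)^2\dd t,
\]
which for large $T$ is holomorphic in $|z|,|w|<3$.

\begin{lemma}\label{shift}
There is an absolute constant $K>0$ such that, uniformly for $|z|=1$ and $|w|=2$,
\[
\lim_{T\to\infty}\frac{I(z,w)}{T\mathcal L^9}
=K\|\phi\|_2^2\int_{[0,1]^3}e^{-(z+w)(x_1+x_2+x_3)}\psi(x)^2\dd x.
\]
\end{lemma}

The proof is in \S\ref{last}. To deduce Theorem \ref{mean}, note that $H(\bar s)=\overline{H(s)}$ and
\[
F^{(j)}(t)=(i\mathcal L)^je^{iv\mathcal Lt}\,\frac{\partial^j}{\partial z^j}\Big\{e^{vz}H\Big(\frac12+\frac z{\mathcal L}+it\Big)\Big\}\Big|_{z=0}.
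\]
Consequently
\[
\int_{\mathbb R}|F^{(j)}(t)|^2\phi\Big(\frac tT\Big)^2\dd t
=\mathcal L^{2j}\frac{\partial^{2j}}{\partial z^j\partial w^j}\big\{e^{v(z+w)}I(z,w)\big\}\Big|_{z=w=0}.
\]
By Cauchy's formula on the circles $|z|=1$ and $|w|=2$, these derivatives commute with the limit in Lemma \ref{shift}. They bring down the factor $(v-x_1-x_2-x_3)^{2j}$, which gives Theorem \ref{mean}.

\section{A determinant identity}

Let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta=(\beta_1,\beta_2,\beta_3)$. A \emph{swap} is a pair of subsets $U,V\subseteq\{1,2\}$ with $|U|=|V|$; there are six of them. Given a swap, we form $\alpha'$ from $\alpha$ by replacing the entries $\alpha_i$ $(i\in U)$ with the numbers $-\beta_j$ $(j\in V)$. Likewise we form $\beta'$ from $\beta$ by replacing the $\beta_j$ $(j\in V)$ with the $-\alpha_i$ $(i\in U)$. The order of replacement will not matter, and the third entries never change. We write
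\[
\alpha_U=\sum_{i\in U}\alpha_i,\qquad\beta_V=\sum_{j\in V}\beta_j,\qquad\Delta(\alpha)=\prod_{i<j}(\alpha_j-\alpha_i).
\]

\begin{lemma}\label{det}
Put $X_i=e^{-\alpha_i}$ and $Y_i=e^{-\beta_i}$ for $i=1,2$, and $X_3=Y_3=0$. If no denominator vanishes, then
\[
\Delta(\alpha)\Delta(\beta)\sum_{U,V}\frac{e^{-\alpha_U-\beta_V}}{\prod_{i,j\le3}(\alpha_i'+\beta_j')}
=\det\Big(\frac{1-X_iY_j}{\alpha_i+\beta_j}\Big)_{i,j\le3},
\]
where the sum is over all swaps.
\end{lemma}

\begin{proof}
Regard $X_1,X_2,Y_1,Y_2$ as indeterminates. Both sides are linear combinations of the monomials $\prod_{i\in U}X_i\prod_{j\in V}Y_j$ with $|U|=|V|$. Both change sign when $(\alpha_1,X_1)$ is exchanged with $(\alpha_2,X_2)$, or $(\beta_1,Y_1)$ with $(\beta_2,Y_2)$. So it suffices to compare coefficients when $U=V=\{1,\dots,k\}$ with $0\le k\le2$.

On the right, expansion in complementary minors gives the coefficient
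\begin{equation}\label{minors}
(-1)^k\det\Big(\frac1{\alpha_i+\beta_j}\Big)_{i,j\le k}\det\Big(\frac1{\alpha_i+\beta_j}\Big)_{i,j>k}.
\end{equation}
On the left, the denominator is
\[
(-1)^{k^2}\prod_{i,j\le k}(\alpha_i+\beta_j)\prod_{i,j>k}(\alpha_i+\beta_j)\prod_{i\le k<j}(\alpha_j-\alpha_i)(\beta_j-\beta_i).
\]
The last product cancels the same factors of $\Delta(\alpha)\Delta(\beta)$. What remains equals \eqref{minors}, by Cauchy's evaluation
\[
\det\Big(\frac1{\alpha_i+\beta_j}\Big)=\frac{\prod_{i<j}(\alpha_j-\alpha_i)(\beta_j-\beta_i)}{\prod_{i,j}(\alpha_i+\beta_j)}
\]
applied to each of the two minors.
\end{proof}

\section{Proof of Lemma \ref{shift}}\label{last}

\subsection{Reduction to a double integral}

For positive integers $h,k$, let $h_p,k_p$ be the largest powers of the prime $p$ dividing them. For small $\alpha_1,\alpha_2,\beta_1,\beta_2$ define
\begin{align*}
Z_{\alpha,\beta}(h,k)={}&\prod_{i,j\le2}\zeta(1+\alpha_i+\beta_j)\\
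&\times\prod_p\bigg\{\prod_{i,j\le2}\big(1-p^{-1-\alpha_i-\beta_j}\big)
\sum_{h_pm_1m_2=k_pn_1n_2}\frac{m_1^{-\alpha_1}m_2^{-\alpha_2}n_1^{-\beta_1}n_2^{-\beta_2}}{h_pm_1m_2}\bigg\}.
\end{align*}
Inside an Euler factor, the variables $m_i,n_i$ always run over $1,p,p^2,\dots$. If $p\nmid hk$, the factor in braces is $1-p^{-2-\alpha_1-\alpha_2-\beta_1-\beta_2}$, by Ramanujan's identity. Comparing the remaining factors shows that, for $h=da$ and $k=db$ with $(a,b)=1$, our $Z_{\alpha,\beta}(h,k)$ equals $Z_{\alpha_1,\alpha_2,\beta_1,\beta_2,a,b}/(dab)$ in the notation of \cite{BBLR}. Theorem 1.1 of that paper therefore gives the following.

\begin{theorem}[Bettin, Bui, Li and Radziwi\l\l]\label{twist}
Fix $\vartheta<1/4$ and a smooth function $\Phi$ supported in $[1,2]$. Uniformly for complex coefficients $a_h,b_k\ll1$ supported on $h,k\le T^\vartheta$, and for $\alpha_1,\alpha_2,\beta_1,\beta_2\ll1/\mathcal L$,
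\begin{align*}
&\int_{\mathbb R}\prod_{j\le2}\zeta(\tfrac12+\alpha_j+it)\zeta(\tfrac12+\beta_j-it)
\sum_{h,k}\frac{a_hb_k}{h^{1/2+it}k^{1/2-it}}\,\Phi\Big(\frac tT\Big)\dd t\\
&\qquad=\sum_{U,V}\sum_{h,k}a_hb_kZ_{\alpha',\beta'}(h,k)
\int_{\mathbb R}\Big(\frac t{2\pi}\Big)^{-\alpha_U-\beta_V}\Phi\Big(\frac tT\Big)\dd t
+O_\varepsilon\big(T^{3/4+\vartheta+\varepsilon}\big).
\end{align*}
\end{theorem}

Let $|z|=1$ and $|w|=2$, and from now on put
\[
\alpha_1=z+5i,\qquad\alpha_2=z-5i,\qquad\beta_1=w-5i,\qquad\beta_2=w+5i.
\]
The integral $I(z,w)$ is the left side of Theorem \ref{twist} with $\Phi=\phi^2$, shifts $\alpha_j/\mathcal L$ and $\beta_j/\mathcal L$, and coefficients
\[
a_h=P\Big(\frac{\log h}{\mathcal L}\Big)h^{-z/\mathcal L},\qquad
b_k=P\Big(\frac{\log k}{\mathcal L}\Big)k^{-w/\mathcal L}.
\]
The support of $g$ allows some $\vartheta<1/4$, so the error term is $o(T)$. The $t$-integral attached to a swap is $\big(e^{-\alpha_U-\beta_V}\|\phi\|_2^2+o(1)\big)T$.

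The transform $G(u)=\int g(x)e^{ux}\dd x$ is entire and decays faster than any power of $|u|$ in vertical strips. Writing $\int_{(3)}$ for the integral upwards along the line of real part $3$, Fourier inversion gives
\begin{equation}\label{inv}
g(x)e^{-zx}=\frac1{2\pi i}\int_{(3)}G(\alpha_3-z)e^{-\alpha_3x}\dd\alpha_3.
\end{equation}
The transform of $P$ is $(u^2+25)G(u)$, and $(\alpha_3-z)^2+25=(\alpha_3-\alpha_1)(\alpha_3-\alpha_2)$. The same holds with $w,\beta$ in place of $z,\alpha$. Since $(\alpha_2-\alpha_1)(\beta_2-\beta_1)=100$, we obtain
\begin{equation}\label{coef}
a_hb_k=\frac1{100(2\pi i)^2}\int_{(3)}\int_{(3)}
\frac{G(\alpha_3-z)G(\beta_3-w)\Delta(\alpha)\Delta(\beta)}{h^{\alpha_3/\mathcal L}k^{\beta_3/\mathcal L}}\dd\alpha_3\dd\beta_3
\end{equation}
for all $h,k\ge1$.

Fix a swap. Of the nine numbers $\alpha_i'+\beta_j'$, the five that involve $\alpha_3$ or $\beta_3$ have real part at least $1$. The other four have the form $\pm(z+w)$, $\pm10i$ or $\pm(z+w)\pm10i$, so their moduli lie between $1$ and $13$. By multiplicativity,
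\begin{equation}\label{euler}
\sum_{h,k\ge1}\frac{Z_{\alpha'/\mathcal L,\,\beta'/\mathcal L}(h,k)}{h^{\alpha_3/\mathcal L}k^{\beta_3/\mathcal L}}
=\mathcal A\Big(\frac{\alpha'}{\mathcal L},\frac{\beta'}{\mathcal L}\Big)
\prod_{i,j\le3}\zeta\Big(1+\frac{\alpha_i'+\beta_j'}{\mathcal L}\Big),
\end{equation}
where, on writing $m_3=h_p$ and $n_3=k_p$,
\[
\mathcal A(\alpha,\beta)=\prod_p\bigg\{\prod_{i,j\le3}\big(1-p^{-1-\alpha_i-\beta_j}\big)
\sum_{m_1m_2m_3=n_1n_2n_3}\frac{\prod_{i\le3}m_i^{-\alpha_i}n_i^{-\beta_i}}{m_1m_2m_3}\bigg\}.
\]
The series in \eqref{euler} converges absolutely, since after taking absolute values its Euler factors are $1+O(p^{-1-1/\mathcal L})$.

When all six arguments of $\mathcal A$ have real part at least $-1/8$, each factor of $\mathcal A$ is $1+O(p^{-3/2})$, because the terms of first order cancel. Thus $\mathcal A$ is bounded and continuous in that region, and $\mathcal A(0,0)>0$. By the above description of the numbers $\alpha_i'+\beta_j'$, each zeta-factor in \eqref{euler} is $O(\mathcal L)$ on the whole of the lines of integration. Hence \eqref{euler}, divided by $\mathcal L^9$, is uniformly bounded. As $s\zeta(1+s)\to1$ when $s\to0$, this quotient tends to
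\[
\frac{\mathcal A(0,0)}{\prod_{i,j\le3}(\alpha_i'+\beta_j')},
\]
uniformly for $z,w$ on their circles and for bounded $\alpha_3,\beta_3$.

Now insert \eqref{coef} into Theorem \ref{twist}. The decay of $G$ lets us sum over $h,k$ and then pass to the limit under the integral signs. Adding the six swaps by Lemma \ref{det}, we find that, uniformly in $z$ and $w$,
\begin{equation}\label{limit}
\lim_{T\to\infty}\frac{I(z,w)}{T\mathcal L^9}=\frac{\mathcal A(0,0)\|\phi\|_2^2}{100}\,R(z,w),
\end{equation}
where
\[
R(z,w)=\frac1{(2\pi i)^2}\int_{(3)}\int_{(3)}G(\alpha_3-z)G(\beta_3-w)
\det\Big(\frac{1-X_iY_j}{\alpha_i+\beta_j}\Big)_{i,j\le3}\dd\alpha_3\dd\beta_3.
\]

\subsection{Completion of the proof}

The $(i,j)$ entry of the last determinant is
\[
\int_0^1e^{-\alpha_ix}e^{-\beta_jx}\dd x\quad\text{if }i,j\le2,
\qquad\int_0^\infty e^{-\alpha_ix}e^{-\beta_jx}\dd x\quad\text{otherwise}.
\]
The variable $\alpha_3$ occurs only in the third row, and $\beta_3$ only in the third column. By multilinearity and \eqref{inv}, the two integrations in $R(z,w)$ replace $e^{-\alpha_3x}$ by $g(x)e^{-zx}$ and $e^{-\beta_3x}$ by $g(x)e^{-wx}$. Since $g$ is supported in $[0,1]$, all nine entries become integrals over $[0,1]$. With $f_1(x)=e^{-5ix}$, $f_2(x)=e^{5ix}$ and $f_3=g$, we get
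\begin{align*}
R(z,w)&=\det\Big(\int_0^1f_j(x)\overline{f_k(x)}\,e^{-(z+w)x}\dd x\Big)_{j,k\le3}\\
&=\frac16\int_{[0,1]^3}\big|\det\big(f_j(x_k)\big)\big|^2e^{-(z+w)(x_1+x_2+x_3)}\dd x.
\end{align*}
The second equality is Andr\'eief's identity, which follows on expanding $\det(f_j(x_k))$ and its conjugate as sums over permutations. Finally, $|\det(f_j(x_k))|=2|\psi(x)|$. So \eqref{limit} gives Lemma \ref{shift} with $K=\mathcal A(0,0)/150$. \qed

\end{document}
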